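\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\bn}{\mathbf n}
\newcommand{\bgrad}{\nabla^{\p\Omega}}
\newcommand{\bdiv}{\div^{\p\Omega}}

\title[The div-curl system on Sobolev-class domains]{A short proof of
solvability and regularity for the div-curl system on Sobolev-class domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

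\begin{document}
\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{The main results}
Let $\Omega$ be a bounded domain with outward unit normal $N$. We consider the
problem of recovering a vector field $v$ from
\begin{equation}\label{system}
\curl v=f,\qquad \div v=g\qquad\text{in }\Omega,
\end{equation}
together with either $v\cdot N$ or $v\times N$ on $\p\Omega$. Cheng \& Shkoller
\cite{CS} solved this problem for domains which are only of Sobolev class. We
give a short proof of their theorems. It treats the two boundary conditions
together, and it does not appeal to any elliptic regularity theorem, even for
smooth domains.

An $H^{s+1}$-domain is the image $\Omega=\psi(O)$ of a smooth domain under an
$H^{s+1}$-diffeomorphism (Definition \ref{def:domain}). In the statements below,
$C$ depends only on $O$, on the exponents, and on a bound
\begin{equation}\label{M}
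\|\nabla\psi\|_{H^s(O)}+\|(\nabla\psi)^{-1}\|_{L^\infty(O)}\le M .
\end{equation}
We write $\|\cdot\|_r$ and $|\cdot|_r$ for the norms of $H^r(\Omega)$ and
$H^r(\p\Omega)$. All exponents are real numbers. For integer exponents, our
first statement is Theorem 1.1 of \cite{CS}.

\begin{theorem}\label{thm1}
Let $\Omega\subset\R^3$ be a bounded $H^{s+1}$-domain with $s>3/2$, and let
$1\le r\le s$. Suppose that $f,g\in H^{r-1}(\Omega)$, that $\div f=0$, and that
\begin{equation}\label{flux}
\int_\Gamma f\cdot N\,dS=0\quad\text{for every connected component $\Gamma$ of
$\p\Omega$}.
\end{equation}
\begin{enumerate}
\item If $h\in H^{r-1/2}(\p\Omega)$ and
$\int_{\p\Omega}h\,dS=\int_\Omega g\,dx$, then \eqref{system} has a solution
$v\in H^r(\Omega)$ with $v\cdot N=h$ on $\p\Omega$, and
\begin{equation}\label{mainest}
\|v\|_r\le C\big[\|f\|_{r-1}+\|g\|_{r-1}+|h|_{r-1/2}\big].
\end{equation}
There is only one solution if $\Omega$ is simply connected.

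\item Let $h\in H^{r-1/2}(\p\Omega)$ be a vector field with $h\cdot N=0$ and
$\bdiv h=f\cdot N$. Suppose that
\begin{equation}\label{stokes}
\int_\Sigma f\cdot\bn\,dS=\oint_{\p\Sigma}(N\times h)\cdot d\mathbf r
\end{equation}
for each surface $\Sigma\subset\overline\Omega$ with piecewise smooth boundary
$\p\Sigma\subset\p\Omega$, oriented compatibly with its unit normal $\bn$. Then
\eqref{system} has a solution $v\in H^r(\Omega)$ with $v\times N=h$ on
$\p\Omega$, and \eqref{mainest} holds. There is only one solution if
$\p\Omega$ is connected.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:hyp}
Domains are connected; on a disjoint union of domains, the theorem is applied to
each component. When $r=1$, the trace $f\cdot N$ is taken in
$H^{-1/2}(\p\Omega)$.

Since $\p\Omega$ has limited regularity, ``smooth'' in \eqref{stokes} means
$C^1$. We use \eqref{stokes} only for almost every level surface of finitely
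many maps, and on these surfaces both integrals converge absolutely, even when
$r=1$. For a closed surface, \eqref{stokes} is automatic, because $f$ is a curl
by part (1).
\end{remark}

\begin{remark}
In \cite{CS} the constant is abbreviated to $C(|\p\Omega|_{H^{k+0.5}})$, but the
changes of variables made there also involve $O$ and both quantities in
\eqref{M}. The second quantity cannot be dropped. Indeed, let $O$ be the unit
ball, $\psi(y)=(y_1,(\epsilon+y_1^2)y_2,(\epsilon+y_1^2)y_3)$, $f=0$, $g=x_1$
and $v\cdot N=0$. For $|t|\le1/2$, a flux of order one crosses the section
$\{x_1=t\}$, whose area is at most $\pi(\epsilon+t^2)^2$. Hence
$\|v\|_{L^2(\Omega)}\to\infty$ as $\epsilon\to0$.
\end{remark}

The other two main results of \cite{CS} are estimates of one order higher, in
which only $\bgrad u$, the tangential derivative of $u$, appears in the boundary
term. They follow quickly from the same argument. In \cite{CS}, the next theorem
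is proved for integer $s$.

\begin{theorem}\label{thm2}
Let $\Omega\subset\R^n$, $n=2$ or $3$, be a bounded $H^{s+1}$-domain with
$s>n/2$. Then every $u\in H^{s+1}(\Omega)$ satisfies
\begin{align}
\|u\|_{s+1}&\le C\big[\|u\|_0+\|\curl u\|_s+\|\div u\|_s
   +|\bgrad u\cdot N|_{s-1/2}\big],\label{hodge1}\\
\|u\|_{s+1}&\le C\big[\|u\|_0+\|\curl u\|_s+\|\div u\|_s
   +|\bgrad u\times N|_{s-1/2}\big].\label{hodge2}
\end{align}
\end{theorem}

\begin{theorem}\label{thm3}
Let $O\subset\R^n$, $n=2$ or $3$, be a bounded smooth domain with unit normal
$N_O$, and let $s>n/2$. There are $\epsilon>0$ and $C$, depending only on $O$
and $s$, such that \eqref{hodge1} and \eqref{hodge2} hold on every bounded
domain $\Omega$ with
\[
\p\Omega=\{x+\rho(x)N_O(x):x\in\p O\},\qquad
\|\rho\|_{H^{s+1/2}(\p O)}<\epsilon .
\]
\end{theorem}

\subsection{Outline of the paper}
In Section \ref{sec:prelim}, we recall standard facts and pull $v$ back as a
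one-form $w$. This leaves the curl unchanged in form and replaces $\div v$ by
$\div(aw)$, where $a$ is an $H^s$ matrix. Section \ref{sec:reg} contains the
whole regularity theory. It rests on the identity
\[
w-P\big((I-a)w\big)=(I-P)w+P(aw),
\]
where $P$ is the orthogonal projection onto gradients in a half-space. The two
terms on the right are controlled by $\curl w$ and $\div(aw)$ respectively. After
a dilation, $I-a$ is small in $H^s$, so the operator on the left is inverted by
a Neumann series.

In Section \ref{sec:thm2}, we obtain Theorem \ref{thm2} by applying the result
to tangential derivatives of $u$. In Section \ref{sec:thm1}, we deduce Theorem
\ref{thm1} by a Hilbert space argument. Theorem \ref{thm3} is proved in Section
\ref{sec:thm3}.

\subsection{A brief history of prior results}
The proof in \cite{CS} passes to a second-order vector system with mixed
boundary conditions. It develops a regularity theory for that system, first with
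$C^k$ and then with Sobolev coefficients. It also uses curvature identities, an
auxiliary problem on a ball, a separate argument for $H^3$-domains, and the
vector potentials of Amrouche, Bernardi, Dauge \& Girault \cite{ABDG}. None of
these is needed here.

The closest earlier work concerns the pair $\curl w$, $\div(aw)$ in Maxwell's
equations, where the covariant change of variables is standard. For classically
differentiable coefficients, Weber \cite{We} proved regularity up to the
boundary by difference quotients; Kuhn \& Pauly \cite{KP} treat differential
forms. Alberti \cite{Al} and Melenk \& W\"org\"otter \cite{MW} instead introduce
vector potentials and then invoke the regularity theory of scalar second-order
equations. Filonov \& Prokhorov \cite{FP} proved $H^1$-regularity on a class of
domains in $\R^3$ which includes ours.

Flattening a rough boundary and treating the error as a small Sobolev multiplier
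is the method of Maz'ya \& Shaposhnikova \cite{MS}. Breit \& Gaudin \cite{BG}
obtain Hodge decompositions in that framework. Ifrim, Pineau, Tataru \& Taylor
\cite{IPTT} prove refined elliptic estimates with real exponents on
Sobolev-class domains.

Several other ideas below are borrowed. The Neumann series is modeled on the
arguments of Bojarski \cite{Bo} and Meyers \cite{Me}, and the identities
\eqref{cartan} are instances of Cartan's formula for the Lie derivative.
Recovering a full gradient from the curl, the divergence and tangential
derivatives is familiar from Christodoulou \& Lindblad \cite{CL}. The Hilbert
space approach to existence is classical (see Picard \cite{Pi}), and the use of
level sets of circle-valued maps as cuts goes back to Kotiuga \cite{Ko}. What we
contribute is the short route through these ideas: the problem stays of first
order, and its regularity theory is reduced to the $L^2$-boundedness of one
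orthogonal projection.

\section{Notation and Preliminary Results}\label{sec:prelim}

Throughout, $n\in\{2,3\}$ and $s>n/2$. Repeated Latin indices are summed from
$1$ to $n$, the index $\alpha$ ranges from $1$ to $n-1$, and
$(\nabla\Phi)_{ij}=\p_j\Phi_i$. Until Section \ref{sec:thm1}, we regard
\[
(\curl u)_{ij}=\p_iu_j-\p_ju_i,\qquad (u\times N)_{ij}=u_iN_j-u_jN_i
\]
as antisymmetric matrices. When $n=3$, their entries are, up to sign, those of
the usual vectors.

\subsection{Basic inequalities}
Let $U$ be $\R^n$, the half-space $\R^n_+=\{y_n>0\}$, or a bounded Lipschitz
domain, and write $\|\cdot\|_r$ for the norm of $H^r(U)$. We use the following
textbook facts \cite{Mc,RS}, together with the trace, Rellich and Poincar\'e
theorems.

The spaces $H^r(U)$, $r\ge0$, form an interpolation scale. For $r\ge1$, a
function $f\in L^2$ lies in $H^r$ if and only if $\nabla f\in H^{r-1}$, and
\begin{equation}\label{grad}
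\|f\|_r\simeq\|f\|_0+\|\nabla f\|_{r-1}.
\end{equation}
If $t>n/2$, then $H^t$ embeds in $C^{0,\gamma}$ for some $\gamma>0$, and
\begin{equation}\label{product}
\|fg\|_r\le C\|f\|_t\|g\|_r\qquad(0\le r\le t).
\end{equation}
If moreover $U$ is bounded, composition on the left with a smooth function maps
bounded subsets of $H^t$ to bounded subsets of $H^t$. In this case we also have
$\|f\|_t\simeq\|f\|_0+[f]_t$, where $[f]_t$ is the top-order
(Sobolev--Slobodeckij) seminorm. This seminorm acquires the factor
$\delta^{t-n/2}$ when $f$ is replaced by $f(\delta\,\cdot)$.

\subsection{$H^{s+1}$-domains}

\begin{definition}\label{def:domain}
A bounded domain $\Omega$ is an \emph{$H^{s+1}$-domain} if there are a bounded
$C^\infty$-domain $O$ and a $C^1$-diffeomorphism
$\psi:\overline O\to\overline\Omega$ with $\psi\in H^{s+1}(O)$.
\end{definition}

By the facts above, $\det\nabla\psi$, its reciprocal, and $(\nabla\psi)^{-1}$
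are bounded in $H^s(O)$ in terms of $M$. To keep track of constants, we use on
$\Omega$ the transported norms
\[
\|f\|_r=\|f\circ\psi\|_{H^r(O)},\qquad |h|_r=\|h\circ\psi\|_{H^r(\p O)}.
\]
The product, trace, interpolation and Poincar\'e inequalities are then inherited
from $O$. So is \eqref{grad} for $1\le r\le s+1$, by \eqref{product} and the
chain rule $\nabla(f\circ\psi)=\nabla\psi^T(\nabla f)\circ\psi$.

For $0\le r\le1$, a change of variables shows that $\|\cdot\|_r$ is equivalent
to the usual norm. By \eqref{grad}, this extends to $0\le r\le s+1$. The
constants in this equivalence depend only on $O$, $r$, $s$ and $M$ when $r$ is
an integer, and otherwise also on the Lipschitz constant of $\psi^{-1}$.

Extend $N_O$ smoothly to $\overline O$ and set $m=(\nabla\psi)^{-T}N_O\in H^s(O)$.
On $\p O$, we have $|m|\ge c>0$ and $N\circ\psi=m/|m|$. Composing $m$ with a
smooth function which equals $\xi/|\xi|$ for $|\xi|\ge c$, we obtain a field
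$\nu$ on $\Omega$ with
\begin{equation}\label{nu}
\|\nu\|_s\le C,\qquad \nu=N\quad\text{on }\p\Omega .
\end{equation}
Hence, by \eqref{product} and the trace theorem, multiplication by $N$ is
bounded on $H^{r-1/2}(\p\Omega)$ for $1\le r\le s$.

Finally, we set
\begin{equation}\label{D}
D_j=\p_j-\nu_j\nu_i\p_i .
\end{equation}
On $\p\Omega$, these are the components of $\bgrad$. The components of
$\bgrad u\cdot N$ and $\bgrad u\times N$ are $D_ju\cdot N$ and $D_ju\times N$.
The surface divergence $\bdiv$ is the adjoint of $-\bgrad$.

\subsection{Weak boundary conditions}
Let $H(\curl)$ and $H(\div)$ consist of the $L^2$ fields on $U$ whose curl,
respectively divergence, is in $L^2$. Let $H_0(\curl)$ and $H_0(\div)$ be the
closures of $C_c^\infty(U)$ in these spaces. We treat the two boundary
conditions at once by setting
\[
(V,\cC,\cD)=
\begin{cases}
\big(H^1,\ H(\curl),\ H_0(\div)\big)&\text{in the normal case},\\[2pt]
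\big(H^1_0,\ H_0(\curl),\ H(\div)\big)&\text{in the tangential case}.
\end{cases}
\]
We recall from \cite[Chapter I, \S2]{GR} that $C_c^\infty(\overline U)$ is dense
in $H(\curl)$ and in $H(\div)$. Also, an $H^1$ field lies in $H_0(\div)$, or in
$H_0(\curl)$, exactly when its normal, or tangential, trace vanishes. In both
cases $\nabla V\subset\cC$, and for $z,G\in L^2$,
\begin{equation}\label{green}
z\in\cD\text{ and }\div z=G
\iff\int_Uz\cdot\nabla\varphi\,dx=-\int_UG\varphi\,dx\quad\forall\,\varphi\in V.
\end{equation}

\subsection{The Piola transforms}
Let $\Phi:\overline{U'}\to\overline U$ be a $C^1$-diffeomorphism of class $H^2$
between bounded Lipschitz domains, and let $J=|\det\nabla\Phi|$. For vector
fields $w,z$ and a matrix field $a$ on $U$, define
\[
\Phi^*w=\nabla\Phi^T(w\circ\Phi),\qquad
\Phi^\sharp z=J(\nabla\Phi)^{-1}(z\circ\Phi),\qquad
a_\Phi=J(\nabla\Phi)^{-1}(a\circ\Phi)(\nabla\Phi)^{-T}.
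\]
Note that $\Phi^\sharp(aw)=a_\Phi\Phi^*w$.

\begin{lemma}\label{lem:piola}
$\Phi^*$ maps $\cC(U)$ onto $\cC(U')$, $\Phi^\sharp$ maps $\cD(U)$ onto
$\cD(U')$, and
\[
\curl\Phi^*w=\nabla\Phi^T\big((\curl w)\circ\Phi\big)\nabla\Phi,\qquad
\div\Phi^\sharp z=J\,(\div z)\circ\Phi .
\]
\end{lemma}

\begin{proof}
For smooth $w$, the field $\Phi^*w$ is in $H^1$, and it has compact support in
$U'$ if $w$ has compact support in $U$. The chain rule gives the first formula,
since the second derivatives of $\Phi$ cancel. The statement for $\cC$ follows
by density. The statement for $\cD$ is the change of variables $x=\Phi(y)$ in
\eqref{green}. Surjectivity follows by considering $\Phi^{-1}$.
\end{proof}

\section{Regularity of Weak Solutions}\label{sec:reg}

We show that a field $w\in\cC$ with $aw\in\cD$ has one more derivative than
$\curl w$ and $\div(aw)$. In the next two subsections, $U$ is $\R^n_+$ or
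$\R^n$. We let $P$ be the orthogonal projection of $L^2(U)$ onto the closure of
$\nabla V$, and we set $Q=I-P$.

\subsection{The projection onto gradients}

\begin{lemma}\label{lem:P}
$P$ is bounded on $H^r(U)$ for every $r\ge0$. If $r\ge1$, $w\in\cC$ and
$z\in\cD$, then
\[
\|Qw\|_r\le C\big[\|w\|_0+\|\curl w\|_{r-1}\big],\qquad
\|Pz\|_r\le C\big[\|z\|_0+\|\div z\|_{r-1}\big].
\]
\end{lemma}

Here and below, an estimate includes the assertion that its left-hand side is
finite whenever its right-hand side is.

\begin{proof}
For any field $u\in L^2$, we have
$\p_nu_\alpha=\p_\alpha u_n+(\curl u)_{n\alpha}$ and
$\p_nu_n=\div u-\sum_\alpha\p_\alpha u_\alpha$. Hence, for $r\ge1$,
\begin{equation}\label{normal}
\|u\|_r\le C\Big[\|u\|_0+\sum_\alpha\|\p_\alpha u\|_{r-1}
+\|\curl u\|_{r-1}+\|\div u\|_{r-1}\Big].
\end{equation}
By the definition of $P$, we have $\curl Pu=0$ and $\div Qu=0$, and therefore
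\begin{equation}\label{PQ}
\curl Qu=\curl u,\qquad \div Pu=\div u .
\end{equation}
Horizontal translations are unitary and preserve $\nabla V$, so they commute
with $P$. Thus $\p_\alpha Pu=P\p_\alpha u$ for $u\in H^1$. Applying
\eqref{normal} to $Pu$, we see that if $P$ is bounded on $H^{r-1}$, then it is
bounded on $H^r$. Since $P$ is bounded on $L^2$, induction and interpolation
prove the first claim.

Next, we claim that
\begin{equation}\label{cartan}
\p_\alpha Qw=Q(\p_\alpha w-\nabla w_\alpha),\qquad
\p_\alpha Pz=P(e_\alpha\div z),
\end{equation}
where $\p_\alpha w-\nabla w_\alpha$ is the $\alpha$th row of $\curl w$. By
density, we may assume that $w,z\in C_c^\infty(\overline U)$, and moreover that
$z\in C_c^\infty(U)$ in the normal case and $w\in C_c^\infty(U)$ in the
tangential case. Then $w_\alpha\in V$, so $Q\nabla w_\alpha=0$. The field
$\p_\alpha z-e_\alpha\div z$ lies in $\cD$ and is divergence-free, so $P$
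annihilates it by \eqref{green}. This proves \eqref{cartan}.

The two estimates now follow by applying \eqref{normal} to $Qw$ and $Pz$, and
using \eqref{PQ}, \eqref{cartan} and the boundedness of $P$ on $H^{r-1}$.
\end{proof}

\subsection{The case that the coefficients are close to the identity}

\begin{lemma}\label{lem:small}
Let $1\le r\le s$. There is $\epsilon_0=\epsilon_0(n,r,s)>0$ with the following
property. If $a=I-b$ with $\|b\|_s\le\epsilon_0$, and if $w\in\cC(U)$ and
$aw\in\cD(U)$, then
\begin{equation}\label{core}
\|w\|_r\le C\big[\|w\|_0+\|\curl w\|_{r-1}+\|\div(aw)\|_{r-1}\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $Tu=P(bu)$. By \eqref{product} and Lemma \ref{lem:P}, we can choose
$\epsilon_0$ so that $T$ has norm at most $1/2$ both on $L^2$ and on $H^r$. Since
$w=Qw+P(aw)+P(bw)$, we have
\[
w=\sum_{j\ge0}T^j\big(Qw+P(aw)\big)\qquad\text{in }L^2 .
\]
By Lemma \ref{lem:P}, the $H^r$-norm of $Qw+P(aw)$ is bounded by the right-hand
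side of \eqref{core}. The series therefore converges in $H^r$, and \eqref{core}
follows.
\end{proof}

\subsection{The case that the coefficients are of Sobolev class}

\begin{theorem}\label{thm:reg}
Let $O$ be a bounded smooth domain, let $a\in H^s(O)$ be a symmetric matrix with
$a\ge\lambda I$ for some $\lambda>0$, and let $1\le r\le s$. Then \eqref{core}
holds on $O$ whenever $w\in\cC(O)$ and $aw\in\cD(O)$. The constant depends only
on $O$, $r$, $s$, $\lambda$ and an upper bound for $\|a\|_s$.
\end{theorem}

\begin{proof}
\noindent\textbf{Step 1: (Choice of charts).}
Fix $x_0\in\overline O$. Let $U=\R^n_+$ if $x_0\in\p O$, and $U=\R^n$ otherwise.
Choose a smooth chart $\vartheta$ from a neighborhood of $0$ in $\overline U$
onto a neighborhood of $x_0$ in $\overline O$, with $\vartheta(0)=x_0$. Write
$a_\vartheta(0)=LL^T$, where $L$ is upper triangular with positive diagonal, so
that $LU=U$.

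For small $\delta>0$, consider the chart $\Phi(y)=\vartheta(\delta Ly)$ on
$B_1\cap\overline U$, where $B_\rho=\{|y|<\rho\}$. The matrix $a_\Phi$ is a
positive constant multiple of
\[
a_\delta(y)=L^{-1}a_\vartheta(\delta Ly)L^{-T},\qquad a_\delta(0)=I .
\]
H\"older continuity and scaling show that, on $B_1\cap U$,
\[
\|I-a_\delta\|_s\le C\big(\|I-a_\delta\|_0+[a_\delta]_s\big)
\le C\big(\delta^\gamma+\delta^{s-n/2}\big).
\]
Take $\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_{1/2}$. Since $s>n/2$, we can
fix $\delta$ so that $b=\eta(I-a_\delta)$ satisfies
$\|b\|_{H^s(U)}\le\epsilon_0$.

\smallskip
\noindent\textbf{Step 2: (Gain of one derivative).}
Suppose that $w\in H^{r-1}(O)$. Let $\zeta\in C^\infty(\overline O)$ have
compact support in $\Phi(B_{1/2}\cap\overline U)$, and let $w'=\Phi^*(\zeta w)$,
extended by zero. By Lemma \ref{lem:piola}, $w'\in\cC(U)$ and
$(I-b)w'=a_\delta w'\in\cD(U)$. Differentiating $\zeta$ produces only terms which
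are bounded in $H^{r-1}$ by $C\|w\|_{r-1}$. Lemmas \ref{lem:piola} and
\ref{lem:small} thus give
\begin{equation}\label{step}
\|\zeta w\|_r\le C\big[\|w\|_{r-1}+\|\curl w\|_{r-1}+\|\div(aw)\|_{r-1}\big].
\end{equation}
Summing over a finite partition of unity, we obtain \eqref{step} with $\zeta=1$.
For $r=1$, this is the theorem. For $r>1$, the theorem with exponent
$\max\{1,r-1\}$ shows that $w\in H^{r-1}$ and bounds $\|w\|_{r-1}$. We conclude
by induction on $\lceil r\rceil$.

As for the constant, a single $\delta$, depending only on the stated quantities,
serves for all $x_0\in\p O$. The corresponding neighborhoods cover a collar of
controlled width, and a single $\delta$ then serves for all points outside this
collar. Hence the partition of unity is controlled by the same quantities.
\end{proof}

\begin{corollary}\label{cor:reg}
Let $\Omega$ be a bounded $H^{s+1}$-domain, and let $1\le r\le s$. If
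$v\in\cC(\Omega)\cap\cD(\Omega)$, then
\begin{equation}\label{hom}
\|v\|_r\le C\big[\|v\|_0+\|\curl v\|_{r-1}+\|\div v\|_{r-1}\big].
\end{equation}
For arbitrary $v\in H^r(\Omega)$, the same estimate holds with either
$C|v\cdot N|_{r-1/2}$ or $C|v\times N|_{r-1/2}$ added to the right-hand side.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:reg} to $w=\psi^*v$ and
$a=|\det\nabla\psi|(\nabla\psi)^{-1}(\nabla\psi)^{-T}$, for which
$aw=\psi^\sharp v$. Lemma \ref{lem:piola} and \eqref{product} then give
\eqref{hom}.

For the last assertion, apply \eqref{hom} to $v-W$, where $W\in H^r(\Omega)$ is
an extension of $(v\cdot N)N$, or of $v-(v\cdot N)N=(v\times N)N$. By
\eqref{nu}, we can choose $W$ so that $\|W\|_r$ is bounded by the corresponding
boundary term.
\end{proof}

\section{The Proof of Theorem \ref{thm2}}\label{sec:thm2}

We apply Corollary \ref{cor:reg}, with $r=s$, to the fields
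$D_ju\in H^s(\Omega)$. Fix $t$ with $\max\{n/2,s-1\}<t<s$. The differences
$\curl D_ju-D_j\curl u$ and $\div D_ju-D_j\div u$ are sums of products of entries
of $\nabla(\nu\otimes\nu)\in H^{s-1}$ and of $\nabla u$. By \eqref{product},
their $H^{s-1}$-norms are at most $C\|u\|_{t+1}$. Therefore
\begin{equation}\label{tang}
\sum_j\|D_ju\|_s\le C\big[\|u\|_{t+1}+\|\curl u\|_s+\|\div u\|_s+\beta\big],
\end{equation}
where $\beta$ is the boundary term in either \eqref{hodge1} or \eqref{hodge2}.

Let $q=\nu_i\p_iu$, so that $\p_ju=D_ju+\nu_jq$. Then
$\div u=D_ju_j+\nu\cdot q$ and
$\nu_j(\curl u)_{ji}=q_i-\nu_jD_iu_j-\nu_i\,\nu\cdot q$. It follows that,
throughout $\Omega$,
\[
q_i=\nu_j(\curl u)_{ji}+\nu_jD_iu_j+\nu_i(\div u-D_ju_j).
\]
Since $H^s$ is an algebra, the right-hand side of \eqref{tang} also bounds
$\|\nabla u\|_s$, and hence $\|u\|_{s+1}$. The interpolation inequality
$\|u\|_{t+1}\le\epsilon\|u\|_{s+1}+C_\epsilon\|u\|_0$ completes the proof.\qed

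\section{The Proof of Theorem \ref{thm1}}\label{sec:thm1}

From now on $n=3$, and $\curl$ and $\times$ have their usual meaning. Set
\[
K=\{\phi\in L^2(\Omega):\curl\phi=0\},\qquad K_0=K\cap H_0(\curl).
\]
If $\phi\in K_0$, its extension by zero is curl-free on $\R^3$. It is therefore
the gradient of a function $q\in H^1_{\rm loc}(\R^3)$ which is locally constant
outside $\overline\Omega$. Thus
\begin{equation}\label{K0}
\phi=\nabla q,\quad q\in H^1(\Omega),\quad
q=c_\Gamma\in\R\ \text{ on each component $\Gamma$ of $\p\Omega$}.
\end{equation}

\subsection{Uniqueness of the solution}
The difference $v$ of two solutions lies in $\cC\cap\cD$ and has zero curl and
divergence. Under the stated hypotheses, $v=\nabla q$ for some $q\in V$. In part
(1), this holds because $\Omega$ is simply connected. In part (2), it follows
from \eqref{K0} after subtracting a constant, because $\p\Omega$ is connected.
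By \eqref{green}, $\int_\Omega|v|^2\,dx=\int_\Omega v\cdot\nabla q\,dx=0$.

\subsection{Existence of solutions}
We first solve both problems with homogeneous boundary conditions.

\begin{proposition}\label{prop:exist}
Let $F,G\in H^{r-1}(\Omega)$. In the normal case, assume that $F\perp K_0$ in
$L^2(\Omega)$ and that $\int_\Omega G\,dx=0$. In the tangential case, assume
that $F\perp K$. Then there is $u\in\cC\cap\cD$ with $\curl u=F$, $\div u=G$ and
\[
\|u\|_r\le C\big[\|F\|_{r-1}+\|G\|_{r-1}\big].
\]
\end{proposition}

\begin{proof}
Let $w\in\cC(O)$ be orthogonal to all curl-free fields in $\cC(O)$. Then
$w\perp\nabla V$, so $w\in\cD(O)$ and $\div w=0$. Theorem \ref{thm:reg} with
$a=I$ gives $\|w\|_1\le C[\|w\|_0+\|\curl w\|_0]$. It follows that
$\|w\|_0\le C\|\curl w\|_0$. Otherwise, Rellich's theorem would produce a
curl-free field of norm one in $\cC(O)$ which is orthogonal to itself.

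Consequently, each element of $\curl\cC$ is the curl of a field in $\cC$ whose
$L^2$-norm is at most $C$ times its own. By Lemma \ref{lem:piola}, this statement
passes from $O$ to $\Omega$. In particular, $\curl\cC(\Omega)$ is closed in
$L^2(\Omega)$.

By the definition of weak derivatives, the closed operators $\curl$ on $H(\curl)$
and $\curl$ on $H_0(\curl)$ are adjoint to one another. Hence
$\curl\cC(\Omega)$ equals $K_0^\perp$ in the normal case and $K^\perp$ in the
tangential case. We thus obtain $u_1\in\cC$ with $\curl u_1=F$ and
$\|u_1\|_0\le C\|F\|_0$.

The Poincar\'e inequality and the Riesz representation theorem provide $p\in V$
such that $\|\nabla p\|_0\le C[\|u_1\|_0+\|G\|_0]$ and
\[
\int_\Omega(u_1+\nabla p)\cdot\nabla\varphi\,dx=-\int_\Omega G\varphi\,dx
\qquad\forall\,\varphi\in V .
\]
(In the normal case, we work modulo constants and use $\int_\Omega G\,dx=0$.) By
\eqref{green}, $u=u_1+\nabla p$ lies in $\cC\cap\cD$ and solves the equations.
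The estimate follows from \eqref{hom}.
\end{proof}

To prove Theorem \ref{thm1}, choose $W$ with $\|W\|_r\le C|h|_{r-1/2}$ whose
trace is $hN$ in part (1) and $N\times h$ in part (2). Then $W\cdot N=h$,
respectively $W\times N=h$. It suffices to check that
\[
F=f-\curl W,\qquad G=g-\div W
\]
satisfy the hypotheses of Proposition \ref{prop:exist}, for then $v=u+W$ is the
required solution.

In part (1), we have $\int_\Omega G\,dx=\int_\Omega g\,dx-\int_{\p\Omega}h\,dS=0$,
and $\curl W\perp K_0$ by adjointness. For $\phi\in K_0$, we find from
\eqref{K0}, $\div f=0$ and \eqref{flux} that
\[
\int_\Omega f\cdot\phi\,dx=\sum_\Gamma c_\Gamma\int_\Gamma f\cdot N\,dS=0 .
\]
This proves part (1).

\subsection{Solutions with prescribed tangential trace}
It remains to show that $F\perp K$ in part (2). Since $N\times W=-h$ on
$\p\Omega$, integration by parts gives
\begin{equation}\label{pair}
\int_\Omega F\cdot\phi\,dx=\int_\Omega f\cdot\phi\,dx
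+\int_{\p\Omega}h\cdot\phi\,dS\qquad\forall\,\phi\in K\cap H^1(\Omega).
\end{equation}
If $\phi=\nabla q$ with $q\in C^\infty(\overline\Omega)$, the right-hand side
vanishes, because $\div f=0$ and $f\cdot N=\bdiv h$. By density,
$F\perp\nabla H^1(\Omega)$.

We next describe the rest of $K$. Let $\phi\in K$, and subtract from
$\psi^*\phi$ its orthogonal projection onto $\nabla H^1(O)$. The remainder lies
in $H_0(\div)$ and has zero curl and divergence. By Theorem \ref{thm:reg}, with
$a=I$ and $r=s$ arbitrarily large, it is smooth on $\overline O$.

By de Rham's theorem, the smooth closed one-forms on $\overline O$, modulo exact
ones, have a finite basis consisting of forms with integer periods. Integrating
these forms, we obtain smooth maps $\theta_i:\overline O\to\R/\mathbb Z$.
Therefore $K$ is spanned by $\nabla H^1(\Omega)$ and the fields
$\nabla(\theta_i\circ\psi^{-1})$, which belong to $H^s(\Omega)$.

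Fix $i$ and let $\theta=\theta_i\circ\psi^{-1}$, a $C^1$ map on
$\overline\Omega$. By Sard's theorem, almost every $t$ is a regular value of both
$\theta_i$ and $\theta_i|_{\p O}$. For such $t$, the set $\Sigma_t=\{\theta=t\}$
is the image under $\psi$ of a smooth compact surface, and
$\p\Sigma_t=\Sigma_t\cap\p\Omega$. We orient it by
$\bn=\nabla\theta/|\nabla\theta|$. The compatible unit tangent to $\p\Sigma_t$ is
then $(\nabla\theta\times N)/|\nabla\theta\times N|$, and
$|\nabla\theta\times N|=|\bgrad\theta|$. Using the coarea formula in $\Omega$,
then \eqref{stokes}, and then the coarea formula on $\p\Omega$, we obtain
\begin{align*}
\int_\Omega f\cdot\nabla\theta\,dx
&=\int_0^1\!\int_{\Sigma_t}f\cdot\bn\,dS\,dt
=\int_0^1\!\oint_{\p\Sigma_t}(N\times h)\cdot d\mathbf r\,dt\\
&=\int_{\p\Omega}(N\times h)\cdot(\nabla\theta\times N)\,dS
=-\int_{\p\Omega}h\cdot\nabla\theta\,dS .
\end{align*}
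By \eqref{pair}, $F\perp\nabla\theta$. Hence $F\perp K$, and Theorem \ref{thm1}
is proved.\qed

\section{The Proof of Theorem \ref{thm3}}\label{sec:thm3}

Extend $\rho N_O$ to a field $Z$ with $\|Z\|_{H^{s+1}(\R^n)}\le C\epsilon$, and
take $\epsilon$ so small that $|\nabla Z|\le1/2$ everywhere. Then
$\psi(x)=x+Z(x)$ is a $C^1$-diffeomorphism of $\R^n$ which maps $O$ onto
$\Omega$. Its inverse has Lipschitz constant at most $2$, and \eqref{M} holds
with $M$ depending only on $O$ and $s$. The result now follows from Theorem
\ref{thm2}.\qed

\begin{thebibliography}{99}

\bibitem{Al} G.~S. Alberti, \emph{H\"older regularity for Maxwell's equations
under minimal assumptions on the coefficients}, arXiv:1604.03741.

\bibitem{ABDG} C.~Amrouche, C.~Bernardi, M.~Dauge and V.~Girault, \emph{Vector
potentials in three-dimensional non-smooth domains}, Math. Methods Appl. Sci.
\textbf{21} (1998), 823--864.

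\bibitem{Bo} B.~Bojarski, \emph{Generalized solutions of a system of
differential equations of first order and of elliptic type with discontinuous
coefficients}, Mat. Sb. \textbf{43(85)} (1957), 451--503.

\bibitem{BG} D.~Breit and A.~Gaudin, \emph{Optimal regularity results for the
Stokes--Dirichlet problem}, arXiv:2511.19091.

\bibitem{CS} C.~H.~A. Cheng and S.~Shkoller, \emph{Solvability and regularity
for an elliptic system prescribing the curl, divergence, and partial trace of a
vector field on Sobolev-class domains}, J. Math. Fluid Mech. \textbf{19} (2017),
375--422; arXiv:1408.2469.

\bibitem{CL} D.~Christodoulou and H.~Lindblad, \emph{On the motion of the free
surface of a liquid}, Comm. Pure Appl. Math. \textbf{53} (2000), 1536--1602.

\bibitem{FP} N.~Filonov and A.~Prokhorov, \emph{Regularity of electromagnetic
fields in convex domains}, arXiv:1501.07081.

\bibitem{GR} V.~Girault and P.-A. Raviart, \emph{Finite Element Methods for
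Navier--Stokes Equations}, Springer, 1986.

\bibitem{IPTT} M.~Ifrim, B.~Pineau, D.~Tataru and M.~A. Taylor, \emph{Sharp
Hadamard local well-posedness, enhanced uniqueness and pointwise continuation
criterion for the incompressible free boundary Euler equations},
arXiv:2309.05625.

\bibitem{Ko} P.~R. Kotiuga, \emph{On making cuts for magnetic scalar potentials
in multiply connected regions}, J. Appl. Phys. \textbf{61} (1987), 3916--3918.

\bibitem{KP} P.~Kuhn and D.~Pauly, \emph{Regularity results for generalized
electro-magnetic problems}, Analysis \textbf{30} (2010), 225--252.

\bibitem{MS} V.~G. Maz'ya and T.~O. Shaposhnikova, \emph{Theory of Sobolev
Multipliers}, Springer, 2009.

\bibitem{Mc} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral
Equations}, Cambridge University Press, 2000.

\bibitem{MW} J.~M. Melenk and D.~W\"org\"otter, \emph{Regularity of vector
fields with piecewise regular curl and divergence}, arXiv:2408.16556.

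\bibitem{Me} N.~G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions
of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa
\textbf{17} (1963), 189--206.

\bibitem{Pi} R.~Picard, \emph{On the boundary value problems of electro- and
magnetostatics}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{92} (1982), 165--174.

\bibitem{RS} T.~Runst and W.~Sickel, \emph{Sobolev Spaces of Fractional Order,
Nemytskij Operators, and Nonlinear Partial Differential Equations}, de Gruyter,
1996.

\bibitem{We} C.~Weber, \emph{Regularity theorems for Maxwell's equations}, Math.
Methods Appl. Sci. \textbf{3} (1981), 523--536.

\end{thebibliography}
\end{document}
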